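\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[all]{xy}
\usepackage[margin=1.2in]{geometry}

\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\cls}{\operatorname{cls}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\m}{\mathfrak m}
\newcommand{\RR}{\mathfrak R}
\newcommand{\FF}{\mathfrak F}
\newcommand{\GG}{\mathfrak G}
\newcommand{\PP}{\mathfrak P}
\newcommand{\TT}{\mathfrak T}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{data}[theorem]{Data}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
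\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title[Rigidity of the two-step Tate complexes]{An elementary proof of the rigidity of the two-step Tate complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kustin and \c{S}ega which detects quasi-complete intersection ideals by a band of vanishing homology in the two-step Tate complex or in its complete version. The complete Tate complex on $g$ Koszul cycles maps to a shift of itself, and the cone of this map has the homology of the complete Tate complex on $g-1$ cycles. Rigidity follows by induction, over any commutative ring. Neither complete intersection dimension nor any vanishing theorem for $\Tor$ is used.
\end{abstract}

\maketitle

\section{Introduction.}

An ideal $I$ of a Noetherian local ring $R$ is a quasi-complete intersection (q.c.i.) when the Andr\'e--Quillen homology functors of $R\to R/I$ are zero above degree two. Equivalently, the Koszul homology of $I$ is the exterior algebra of a free $R/I$-module placed in degree one; see \cite{AHS13}. Suppose that $I$ needs $f$ generators and that the corresponding first Koszul homology module needs $g$. Killing these $g$ classes produces the two-step Tate complex $P$. Kustin and \c{S}ega \cite{KS} glue $P$ to its dual to form the two-step complete Tate complex $T$. Their main theorem \cite[Thm.~6.4]{KS} says that, when $0\le f-g\le\grade I$, the ideal $I$ is a q.c.i.\ as soon as $g+1$ consecutive homology modules of $T$ vanish, or $g+1$ consecutive homology modules of $P$ vanish in positive degrees. We reprove that result as Theorem~\ref{main}.

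The proof in \cite{KS} works over a quotient $\RR/A$ of an auxiliary ring with nested complete intersection ideals $A\subseteq B$. It first shows that the complete Tate complex of $B/A$ is exact, using the computation of $\operatorname{Ext}$ in \cite[2.5]{AHS13}. It then finds the complete intersection dimension and the complexity of $\RR/B$ by means of \cite{AGP97}, and obtains rigidity from the vanishing theorem of Avramov and Buchweitz \cite[Thm.~4.9]{AB00}. A reduction modulo a regular sequence is needed for the degrees up to $f-g$.

Here the single diagram (\ref{ladder}) takes the place of these steps. It relates $T$ to the complex built from one cycle fewer. With no cycles at all, $T$ is the cone of an identity map. Induction shows that $T$ is exact whenever $g+1$ consecutive homology modules vanish, with no hypothesis on the ring or on the cycles. In particular, the exactness of the complete Tate complex of $B/A$ is now a consequence of rigidity. The hypothesis on the grade is used once, to identify $\HH_i(T)$ with $\HH_i(P)$ for $0<i$. Beyond routine homological algebra, the argument quotes only the grade sensitivity of the Koszul complex.

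Several ingredients have a history. The pattern of the induction, in which a band of zeros loses one term at each step and periodicity finishes the job, goes back to Murthy \cite{M63}; see \cite{Jo99,AB00} for later theorems of this kind. The sequence (\ref{LES}) is an analogue of the change of rings sequence for a hypersurface, and the variables $t_k$ below play the role of the operators of Gulliksen \cite{G74} and Eisenbud \cite{E80}. Lutz \cite{L16} proved a rigidity theorem for $P$ before \cite{KS}; the two results are compared in \cite[Sect.~7]{KS}. For nested complete intersections, the complete resolution is also constructed by Eisenbud and Schreyer \cite{ES}, over Gorenstein rings, and by Diethorn \cite{D}, who builds on \cite{HM93} and \cite[2.5]{AHS13} and proves self-duality. The results of Section~\ref{acyclic} belong to Tate \cite{T57} and to Blanco, Majadas, and Rodicio \cite{BMR98}. Our contribution is to read (\ref{LES}) directly from $T$ and to derive the theorem from it.

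One clause of \cite[Thm.~6.4]{KS} needs a small correction: the complex $T$ is not minimal when $g=0$. See Remark~\ref{g=0}.

\tableofcontents

\section{Conventions and background.}

Rings are commutative, local rings are Noetherian, and $\mu$ denotes the minimal number of generators. A complex is {\it exact} if all of its homology is zero, and {\it acyclic} if its homology is zero outside degree zero.

\subsection{Cones and columns.}

\begin{chunk}\label{cone}
A {\it chain map of degree $e$} is a linear map $\beta:X\to Y$ of complexes with $\beta(X_i)\subseteq Y_{i+e}$ and $d\beta=\beta d$. No sign is inserted, even when $e$ is odd. Its cone is
$$\Cone(\beta)_i=X_i\oplus Y_{i+e+1},\qquad d(x,y)=\big(dx,\ (-1)^i\beta x+dy\big).$$
There is a long exact sequence
\begin{equation}\label{coneLES}
\cdots\to\HH_{i+e+1}(Y)\to\HH_i(\Cone(\beta))\to\HH_i(X)\xrightarrow{\pm\beta}\HH_{i+e}(Y)\to\cdots.
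\end{equation}
\end{chunk}

\begin{chunk}\label{columns}
Suppose that a complex $C$ decomposes, as a graded module, as $\bigoplus_{n\in\mathbb Z}C^n$, and that each $C_i$ involves only finitely many summands. Suppose also that $d=d'+d''$, with $d'(C^n)\subseteq C^n$ and $d''(C^n)\subseteq C^{n+1}$. We call the complexes $(C^n,d')$, with the grading inherited from $C$, the {\it columns} of $C$.
\begin{enumerate}[\rm(a)]
\item If $\HH_i(C^n)=0$ for all $n$, then $\HH_i(C)=0$.
\item If $C^n$ is exact for all $n\ne0$, then $\HH_i(C)\cong\HH_i(C^0)$ for all $i$.
\end{enumerate}
For (a), the first nonzero component of an $i$-cycle is a $d'$-cycle. It can be removed by subtracting a boundary, without changing earlier components, and this process terminates. For (b), assertion (a) shows that $C^{>0}$ and $C/C^{\ge0}$ are exact; so both maps $C\leftarrow C^{\ge0}\to C^0$ are quasi-isomorphisms.
\end{chunk}

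\subsection{Koszul complexes and q.c.i.\ ideals.}

\begin{chunk}\label{Koszul}
Let $F$ be a free $R$-module of rank $f$ and $\xi:F\to R$ be a linear map with image $I$. The Koszul complex of $\xi$ is the algebra $K=\bigwedge^\bullet F$, with the graded derivation that extends $\xi$ as its differential. We call this differential $\xi$ as well, and we write products in $K$ by juxtaposition.

Suppose that $R$ is local and $I$ is proper. Grade sensitivity \cite[1.6.17]{BH} is the equality
\begin{equation}\label{sensitive}
\max\{i\mid\HH_i(K)\ne0\}=f-\grade I.
\end{equation}
The ideal $I$ is a {\it q.c.i.} if $\HH_1(K)$ is free over $R/I$ and the algebra map $\bigwedge^\bullet_{R/I}\HH_1(K)\to\HH_\bullet(K)$ is bijective. This is the definition used in \cite{KS}; it is independent of $\xi$.
\end{chunk}

\subsection{Complete resolutions.}

\begin{chunk}\label{complete}
A complex $T$ of finitely generated free $R$-modules is a {\it complete resolution} of $M$ if $T$ and $\Hom_R(T,R)$ are exact and $T$ agrees in high degrees with a free resolution of $M$. One sets $\widehat{\Tor}{}^R_i(M,N)=\HH_i(T\otimes_RN)$. Over a local ring $(R,\m)$, a complex $T$ is {\it minimal} if $d(T)\subseteq\m T$. Tate homology does not depend on the choice of $T$ \cite[Lem.~2.4]{CK97}, and a minimal complete resolution is unique up to isomorphism \cite[Thm.~8.4]{AM02}. These two facts serve only to justify the terminology.
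\end{chunk}

\section{The Tate complexes associated to a list of Koszul cycles.}

\begin{data}\label{cycles}
Let $R$ be any commutative ring, let $F$, $f$, $\xi$, $I$, and $K$ be as in the first paragraph of \ref{Koszul}, and let $z_1,\dots,z_g$ be any elements of $F$ with $\xi(z_k)=0$. We also write $z_k$ for left multiplication by $z_k$. The operators $\xi,z_1,\dots,z_g$ on $K$ anticommute, and each has square zero.
\end{data}

\begin{definition}\label{PQT}
Adopt Data~\ref{cycles}, and let $t_1,\dots,t_g$ be central variables of degree $-2$. For $0\le j\le g$, form the complexes
$$P(j)=K[t_1^{-1},\dots,t_j^{-1}]\quad\text{and}\quad Q(j)=K[t_1,\dots,t_j],\qquad d=\xi+\sum_{k\le j}t_kz_k.$$
On $P(j)$, the variable $t_k$ kills the monomials which do not involve $t_k^{-1}$ and multiplies the others as usual. Let $\e(p)\in K$ be the constant term of $p\in P(j)$, and define
$$\beta_j:P(j)\to Q(j),\qquad\beta_j(p)=\e(p)\,z_jz_{j-1}\cdots z_1.$$
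The product $z_j\cdots z_1$ is a cycle which is annihilated by $z_1,\dots,z_j$. Therefore $d\beta_j(p)$ and $\beta_j(dp)$ are both equal to $\xi(\e(p))\,z_j\cdots z_1$, and $\beta_j$ is a chain map of degree $j$. Set
$$T(j)=\Cone(\beta_j).$$
We write $P$, $Q$, $\beta$, and $T$ when $j=g$.
\end{definition}

\begin{remark}\label{basic}
These are complexes of finitely generated free $R$-modules, and their formation commutes with every base change. One has $\HH_0(P)=R/I$. The modules $Q_n$ are zero for $f<n$; so $T_{\ge f-g}=P_{\ge f-g}$.
\end{remark}

\begin{chunk}\label{theirs}
We match Definition~\ref{PQT} with the notation of \cite{KS}. There, $z_k=\phi(w_k)$, where $\phi:G\to F$ is linear and $w_1,\dots,w_g$ is a basis of $G$. Reading $t_k^{-a}$ as the divided power $w_k^{(a)}$ identifies $P$ with the two-step Tate complex $\bigwedge^\bullet F\otimes_RD_\bullet G$.

Put $r=f-g$ and $(-)^\vee=\Hom_R(-,\bigwedge^fF)$, and use $w_1\wedge\dots\wedge w_g$ to identify $\bigwedge^gG$ with $R$. The complete Tate complex of \cite[Def.~3.2]{KS} is then
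$$T'_i=P_i\oplus(P_{r-1-i})^\vee,\qquad(p,\lambda)\mapsto(dp,\ \alpha p-d^\vee\lambda),$$
where, for $p\in P_i$ and $p'\in P_{r-i}$,
$$\alpha(p)(p')=(-1)^{\frac{i(i-1)}2+ig}\,\e(p)\,z_1\cdots z_g\,\e(p').$$
\end{chunk}

\begin{observation}\label{dual}
The complexes $T$ and $T'$ are isomorphic. If $T$ is exact, then so is $\Hom_R(T,R)$.
\end{observation}

\begin{proof}
Let $\sigma$ be the anti-automorphism of $K$ which fixes $F$. It reverses products, and acts on $K_i$ as $(-1)^{i(i-1)/2}$. Thus
\begin{equation}\label{alpha}
\alpha(p)(p')=z_1\cdots z_g\,\sigma(\e(p))\,\e(p')=\sigma(\beta p)\,\e(p').
\end{equation}
For $\theta,\theta'\in K$ and exponent vectors $a,b$, the rule
$$\langle\theta t^a,\theta't^{-b}\rangle=\delta_{a,b}\,\sigma(\theta)\theta'$$
defines perfect pairings $Q_n\times P_{f-n}\to\bigwedge^fF$, and hence isomorphisms $\psi:Q_n\to(P_{f-n})^\vee$. Each $t_k$ is self-adjoint. So is each $z_k$, because $\sigma(z_k\theta)=\sigma(\theta)z_k$. So is $\xi$: if the degrees of $\theta$ and $\theta'$ add up to $f+1$, then the Leibniz rule, applied to $\sigma(\theta)\theta'=0$, gives $\sigma(\xi\theta)\theta'=\sigma(\theta)\xi\theta'$. It follows that $\psi d=d^\vee\psi$, while $\psi\beta=\alpha$ by (\ref{alpha}). The maps
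$$T_i\to T'_i,\qquad(p,q)\mapsto\big(p,\ (-1)^{i+1}\psi q\big),$$
therefore form an isomorphism of complexes.

The element $\sigma(\e(p))\e(p')$ has degree $r$, and $\sigma$ carries it to $\sigma(\e(p'))\e(p)$. So (\ref{alpha}) gives $\alpha^\vee=(-1)^{r(r-1)/2}\alpha$, once $P^{\vee\vee}$ is identified with $P$. If $T'$ is exact, then $\alpha$ is a quasi-isomorphism; hence so is $\alpha^\vee$. Up to sign, $\alpha^\vee$ induces the connecting map for the dual of the cone sequence of $\alpha$. Thus $(T')^\vee$ is exact.
\end{proof}

\section{Removing one cycle.}\label{key}

This section is the heart of the proof. Only Data~\ref{cycles} is in effect.

\begin{proposition}\label{remove}
For $1\le j\le g$, there is a long exact sequence
\begin{equation}\label{LES}
\cdots\to\HH_{i-1}(T(j))\to\HH_i(T(j-1))\to\HH_i(T(j))\to\HH_{i-2}(T(j))\to\cdots.
\end{equation}
\end{proposition}

\begin{proof}
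Write $z=z_j$, $t=t_j$, $b=\beta_{j-1}$, and $X=P(j-1)$. Let $Y$ be $Q(j-1)$ with the same differential, renumbered so that $Y_i=Q(j-1)_{i+j-1}$. Then $b:X\to Y$ has degree zero and $\Cone(b)=T(j-1)$. Furthermore $bz=zb$, because $b$ multiplies on the right and $z$ multiplies on the left.

Sort $T(j)$ by powers of $t$. Put $Xt^n\subseteq P(j)$ in column $n$ for $n\le0$, and put $Yt^{n-1}\subseteq Q(j)$ in column $n$ for $1\le n$. Then
$$T(j)_i=\bigoplus_{n\le0}X_{i+2n}\ \oplus\ \bigoplus_{1\le n}Y_{i+2n}.$$
Inside a column, the differential is that of $X$ or $Y$. From one column to the next it is $z$, except that from column $0$ to column $1$ it sends $x\in X_i$ to
$$(-1)^i\beta_j(x)=(-1)^i\e(x)\,z\,z_{j-1}\cdots z_1=z\,b(x).$$
Thus $T(j)$ is the total complex of the top row of the commutative diagram
\begin{equation}\label{ladder}
\vcenter{\xymatrix{
\cdots\ar[r]^z&X\ar[r]^z\ar@{=}[d]&X\ar[r]^z\ar@{=}[d]&X\ar[r]^{zb}\ar[d]^b&Y\ar[r]^z\ar@{=}[d]&Y\ar[r]^z\ar@{=}[d]&\cdots\\
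\cdots\ar[r]^z&X\ar[r]^z&X\ar[r]^{zb}&Y\ar[r]^z&Y\ar[r]^z&Y\ar[r]^z&\cdots,
}}
\end{equation}
in which $b$ stands in column $0$. The bottom row is the top row moved one place to the left. Its total complex $U$ has $U_i=T(j)_{i-2}$, with the same differential.

The vertical arrows form a chain map $c:T(j)\to U$ of degree zero, and the columns of $\Cone(c)$ are the cones of these arrows. Column $0$ is $\Cone(b)=T(j-1)$. Every other column is the cone of an identity map, and is exact. By \ref{columns}(b), $\HH_i(\Cone(c))\cong\HH_i(T(j-1))$. The sequence (\ref{LES}) is the sequence (\ref{coneLES}) for $c$.
\end{proof}

\begin{corollary}\label{rigid}
If $\HH_i(T(j))=0$ for $j+1$ consecutive integers $i$, then $T(j)$ is exact.
\end{corollary}

\begin{proof}
The complex $T(0)$ is the cone of the identity map of $K$; so it is exact. Let $1\le j$, and suppose that $\HH_i(T(j))=0$ for $a\le i\le a+j$. Then (\ref{LES}) gives $\HH_i(T(j-1))=0$ for $a+1\le i\le a+j$. By induction, $T(j-1)$ is exact. Now (\ref{LES}) gives $\HH_i(T(j))\cong\HH_{i-2}(T(j))$ for all $i$. These modules vanish for $i=a$ and $i=a+1$, and hence for all $i$.
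\end{proof}

\begin{corollary}\label{resolution}
If $P$ is acyclic, then $T$ is a complete resolution of $R/I$.
\end{corollary}

\begin{proof}
In high degrees $T$ agrees with the resolution $P$ of $R/I$. So $T$ is exact by Corollary~\ref{rigid}, and its dual is exact by Observation~\ref{dual}.
\end{proof}

\section{Acyclicity of the two-step Tate complex.}\label{acyclic}

The two results of this section are known; see \cite{T57} and \cite[Thm.~1]{BMR98}, and \cite{A59} for the case of the maximal ideal. We give the short proofs in order to keep the argument self-contained. For $J\subseteq\{1,\dots,g\}$, let $z_J$ be the product, in increasing order, of the $z_k$ with $k\in J$.

\begin{proposition}\label{basis}
Adopt Data~{\rm\ref{cycles}} and put $S=R/I$. The complex $P$ is acyclic if and only if the classes of the $z_J$ form an $S$-basis of $\HH_\bullet(K)$.
\end{proposition}

\begin{proof}
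For $v\in F$, one has $dv+vd=\xi(v)$ on $P(j)$. So each $\HH_\bullet(P(j))$ is an $S$-module.

Suppose that $P$ is acyclic. We show, by descending induction on $j$, that the classes of the $z_J$ with $J\subseteq\{j+1,\dots,g\}$ form an $S$-basis of $\HH_\bullet(P(j))$. The case $j=g$ is the hypothesis, and the case $j=0$ is the conclusion. Assume the claim for some $1\le j$, and consider Tate's exact sequence
$$0\to P(j-1)\to P(j)\xrightarrow{t_j}P(j)\to0.$$
The map $t_j$ kills every $z_J$; so it is zero on homology. We obtain exact sequences
$$0\to\HH_{i-1}(P(j))\xrightarrow{\delta}\HH_i(P(j-1))\to\HH_i(P(j))\to0.$$
The right-hand map sends $\cls(z_J)$ to $\cls(z_J)$, and
$$\delta\cls(z_J)=\cls\big(d(z_Jt_j^{-1})\big)=\cls(z_jz_J).$$
Therefore the classes of the $z_J$ and the $z_jz_J$, with $J\subseteq\{j+1,\dots,g\}$, form a basis of $\HH_\bullet(P(j-1))$.

Conversely, suppose that the classes of the $z_J$ form a basis. Filter $P$ by total degree in the $t_k^{-1}$; this filtration is finite on each $P_i$. The first page of the spectral sequence is $\HH_\bullet(K)[t_1^{-1},\dots,t_g^{-1}]$, with differential $\sum_kt_kz_k$. This is the tensor product, over $S$, of the $g$ complexes
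$$\cdots\xrightarrow{0}St_k^{-2}\xrightarrow{\cong}Sz_kt_k^{-1}\xrightarrow{0}St_k^{-1}\xrightarrow{\cong}Sz_k\xrightarrow{0}S\to0.$$
Each factor is homotopy equivalent to $S$. So the second page is $S$, in degree zero, and $P$ is acyclic.
\end{proof}

\begin{data}\label{nested}
Let $\RR$ be a local ring with ideals $A\subseteq B$ which are generated by regular sequences of lengths $g$ and $f$, respectively. Fix linear maps
$$\GG\xrightarrow{\Phi}\FF\xrightarrow{\Xi}\RR,\qquad\im\Xi=B,\quad\im(\Xi\Phi)=A,$$
where $\FF$ is free of rank $f$ and $\GG$ is free with basis $w_1,\dots,w_g$. Modulo $A$, the map $\Xi$ and the elements $\Phi(w_k)$ are an instance of Data~\ref{cycles}. Denote the resulting complexes $P$ and $T$ of $\RR/A$-modules by $\PP$ and $\TT$.
\end{data}

\begin{corollary}[Tate]\label{Tate}
The complex $\PP$ is a free resolution of $\RR/B$ over $\RR/A$.
\end{corollary}

\begin{proof}
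By (\ref{sensitive}), the Koszul complexes of $\Xi$ and $\Xi\Phi$ resolve $\RR/B$ and $\RR/A$ over $\RR$. Their augmentations induce quasi-isomorphisms of differential graded algebras
$$\textstyle\bigwedge^\bullet\FF\otimes_\RR\RR/A\ \longleftarrow\ \bigwedge^\bullet\FF\otimes_\RR\bigwedge^\bullet\GG\ \longrightarrow\ \RR/B\otimes_\RR\bigwedge^\bullet\GG.$$
The differential on the right is zero, since $A\subseteq B$. The cycle $\Phi(w_k)\otimes1-1\otimes w_k$ maps to $\Phi(w_k)\otimes1$ on the left and to $-1\otimes w_k$ on the right. Hence the products of distinct cycles $\Phi(w_k)\otimes1$ give an $\RR/B$-basis for the homology on the left. Apply Proposition~\ref{basis}.
\end{proof}

\section{The main theorem.}

The following is the setting of \cite[Data~6.1]{KS}, except that we do not need to assume that $\Xi$ and $\Phi$ are minimal.

\begin{data}\label{maindata}
\begin{enumerate}[\rm(a)]
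\item In Data~\ref{cycles}, take $(R,\m)$ to be local, $I$ to be proper with $\mu(I)=f$, and the classes of $z_1,\dots,z_g$ to be a minimal generating set of $\HH_1(K)$. Require that
\begin{equation}\label{HYP}
0\le f-g\le\grade I.
\end{equation}
\item Fix Data~\ref{nested}, with the same $f$ and $g$.
\item Fix a surjective ring homomorphism $\rho:\RR\to R$, with $\rho(A)=0$, such that base change along $\rho$ carries $\FF$ to $F$, $\Xi$ to $\xi$, and $\Phi(w_k)$ to $z_k$ for each $k$.
\end{enumerate}
\end{data}

\begin{theorem}[{\cite[Thm.~6.4]{KS}}]\label{main}
In the setting of Data~{\rm\ref{maindata}}, each of the conditions below implies all of the others{\rm:}
\begin{enumerate}[\rm(i)]
\item $\Tor_i^{\RR/A}(\RR/B,R)$ vanishes for $g+1$ consecutive positive integers $i${\rm;}
\item $\Tor_i^{\RR/A}(\RR/B,R)$ vanishes for all sufficiently large $i${\rm;}
\item $\Tor_i^{\RR/A}(\RR/B,R)$ vanishes for all positive $i${\rm;}
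\item $\widehat{\Tor}{}_i^{\RR/A}(\RR/B,R)$ vanishes for $g+1$ consecutive integers $i${\rm;}
\item $\widehat{\Tor}{}_i^{\RR/A}(\RR/B,R)$ vanishes for all sufficiently negative $i${\rm;}
\item $\widehat{\Tor}{}_i^{\RR/A}(\RR/B,R)$ vanishes for all $i${\rm;} and
\item $I$ is a q.c.i.
\end{enumerate}
When they hold, $\PP\otimes_{\RR/A}R=P$ is the minimal free resolution of $R/I$ over $R$, and $\TT\otimes_{\RR/A}R=T$ is a complete resolution of $R/I$ over $R$, which is minimal if $0<g$.
\end{theorem}

\begin{proof}
By Corollaries~\ref{Tate} and \ref{resolution}, $\PP$ is a free resolution and $\TT$ is a complete resolution of $\RR/B$ over $\RR/A$. Base change carries them to $P$ and $T$. Therefore
\begin{equation}\label{Tors}
\Tor_i^{\RR/A}(\RR/B,R)=\HH_i(P)\quad\text{and}\quad\widehat{\Tor}{}_i^{\RR/A}(\RR/B,R)=\HH_i(T).
\end{equation}

By (\ref{sensitive}) and (\ref{HYP}), $\HH_i(K)=0$ for $g<i$. Sort $Q$ into columns by total degree in $t_1,\dots,t_g$. For $0\le n$, the $i^{\text{th}}$ homology of column $n$ is a direct sum of copies of $\HH_{i+2n}(K)$. So \ref{columns}(a) gives $\HH_i(Q)=0$ for $g<i$. The sequence (\ref{coneLES}) for $\beta$ now yields
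\begin{equation}\label{compare}
\HH_i(T)\cong\HH_i(P)\quad\text{for }0<i.
\end{equation}

In view of (\ref{Tors}) and (\ref{compare}), each of (i)--(vi) provides $g+1$ consecutive zeros in the homology of $T$, and so forces $T$ to be exact by Corollary~\ref{rigid}. Conversely, if $T$ is exact, then (\ref{Tors}) and (\ref{compare}) give all of (i)--(vi).

A minimal generating set of a finitely generated free module over the local ring $R/I$ is a basis. Hence (vii) holds exactly when the classes of the $z_J$ form an $R/I$-basis of $\HH_\bullet(K)$. By Proposition~\ref{basis}, this is equivalent to (iii).

Finally, suppose that the conditions hold. Then $P$ resolves $R/I$, and $T$ is a complete resolution by Corollary~\ref{resolution}. One has $\xi(F)\subseteq\m$, and each $z_k$ lies in $\m F$ because $f=\mu(I)$. Thus $P$ and $Q$ are minimal. If $0<g$, then $\beta(P)\subseteq\m Q$, and $T$ is minimal as well.
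\end{proof}

\begin{remark}\label{g=0}
In \cite{KS}, minimality of $T$ is asserted without the restriction $0<g$, but the restriction is necessary. If $g=0$, then $T$ is the cone of the identity map of $K$, which is not minimal. In this case $I$ is generated by a regular sequence, all seven conditions hold, and the minimal complete resolution of $R/I$ is the zero complex, to which $T$ is homotopy equivalent.
\end{remark}

\begin{remark}
Parts (b) and (c) of Data~\ref{maindata} enter only through (\ref{Tors}). If conditions (i)--(vi) are read as statements about $\HH_i(P)$ and $\HH_i(T)$, then the proof needs part (a) alone. This gives \cite[Cor.~7.1]{KS}, with the same proviso about minimality, and without constructing an auxiliary ring.
\end{remark}

\section{Application: Q.c.i.\ ideals arise by flat base change.}

We close by recovering the structure theorem \cite[Cors.~6.5 and 6.7]{KS}. The ring $\RR$ in the proof is the generic one of \cite[Sect.~5]{KS}.

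\begin{corollary}
Let $I$ be a q.c.i.\ ideal of a local ring $(R,\m)$. There is a surjection of local rings $\RR\to R$, together with ideals $A\subseteq B$ of $\RR$ generated by regular sequences of lengths $\mu(I)-\grade I$ and $\mu(I)$, such that
$$AR=0,\qquad BR=I,\qquad\text{and}\qquad\Tor_i^{\RR/A}(\RR/B,R)=0\quad\text{for }0<i.$$
\end{corollary}

\begin{proof}
Choose $\xi$ with $f=\mu(I)$, and choose cycles $z_1,\dots,z_g$ whose classes form a basis of $\HH_1(K)$. The top nonzero homology of $K$ lies in degree $g$; so $f-g=\grade I$ by (\ref{sensitive}). Let $v_1,\dots,v_f$ be a basis of $F$, and write $z_k=\sum_ic_{ik}v_i$, with $c_{ik}\in\m$. Take indeterminates $x_i$ and $y_{ik}$, for $1\le i\le f$ and $1\le k\le g$, and set
$$\RR=R[x,y]_{(\m,x,y)},\qquad\rho(x_i)=\xi(v_i),\qquad\rho(y_{ik})=c_{ik}.$$
Let $\Xi$ and $\Phi$ have matrices $(x_i)$ and $(y_{ik})$. Then $B=(x_1,\dots,x_f)$, and $A$ is generated by the elements $a_k=\sum_ix_iy_{ik}$, which satisfy $\rho(a_k)=\xi(z_k)=0$.

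The elements $y_{ik}-\delta_{i,k}x_k$ form a regular sequence on $\RR$. Modulo this sequence, $\RR$ becomes $R[x]_{(\m,x)}$, and $a_1,\dots,a_g$ becomes the regular sequence $x_1^2,\dots,x_g^2$. Regular sequences in a local ring may be permuted; so $a_1,\dots,a_g$ is regular on $\RR$. All of Data~\ref{maindata} is now in place, and the implication from (vii) to (iii) in Theorem~\ref{main} completes the proof.
\end{proof}

\end{document}
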